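\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\csupp}{csupp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\newcommand{\G}{\mathrm{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HK}{\mathcal{H}_K}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A deformation proof of the Ext embedding theorem]{A deformation proof of the Ext embedding theorem for the $p$-adic general linear group}
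\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the embedding theorem of Chan and Qadri for Ext-groups under parabolic induction. The theorem is easy after a generic unramified twist, and the dimension of an Ext-group can only go up when the twist is removed. The proof applies to all representations of finite length, with no condition on cuspidal supports. The same argument yields their Ext branching theorem for representations of Arthur type. We also show that the embedding cannot in general be taken to be the map induced by the product functor.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field and write $\G_n=\GL_n(F)$. In \cite{CQ}, Chan and Qadri state two theorems on extensions between smooth representations of these groups:
\begin{enumerate}
\item an embedding theorem for $\Ext$-groups under parabolic induction (Theorem \ref{thm embedding} below);
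\item a non-vanishing theorem for $\Ext$-groups in the restriction from $\G_n$ to $\G_{n-1}$ (Theorem \ref{thm branching} below).
\end{enumerate}
The purpose of this article is to derive both from the upper semicontinuity of $\dim\Ext^i$ in a family of unramified twists.

\subsection{Extensions and Parabolic Induction}

Let $\omega$ be a Speh representation of $\G_k$. Consider the representations of $\G_m$ of finite length with the following property: a cuspidal representation which occurs in the support of a composition factor, and lies on the cuspidal line of $\omega$, belongs to $\csupp(\omega)$. They form a category $\mathcal C_\omega$. Chan \cite{Ch22,Ch24} proved that the product functor $\tau\mapsto\omega\times\tau$ is fully faithful on $\mathcal C_\omega$. The main theorem of \cite{CQ} concerns higher extensions.

\begin{theorem}[{\cite[Theorem 1.2]{CQ}}]\label{thm embedding}
For $\tau_1,\tau_2\in\mathcal C_\omega$ and every $i\geq0$, there exists an injective linear map
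\[ \Ext^i_{\G_m}(\tau_1,\tau_2)\hookrightarrow\Ext^i_{\G_{k+m}}(\omega\times\tau_1,\omega\times\tau_2). \]
\end{theorem}

The approach of \cite{CQ} passes to completed affine Hecke algebras, extends the full faithfulness theorem to that setting, and then works with a double complex. We use none of these steps, and no property of Speh representations. We prove the following more general statement.

\begin{theorem}\label{thm inequality}
Let $\omega_1,\omega_2\in\Rep(\G_k)$ and $\tau_1,\tau_2\in\Rep(\G_m)$ be of finite length. For every $i\geq 0$ the spaces below are finite-dimensional, and
\[ \dim\Ext^i_{\G_{k+m}}(\omega_1\times\tau_1,\omega_2\times\tau_2)\ \geq\ \sum_{j=0}^i\dim\Ext^j_{\G_k}(\omega_1,\omega_2)\cdot\dim\Ext^{i-j}_{\G_m}(\tau_1,\tau_2). \]
\end{theorem}

Theorem \ref{thm embedding} follows by taking $\omega_1=\omega_2=\omega$ and keeping the term $j=0$. It therefore holds for every non-zero $\omega$ of finite length, and in particular for every irreducible $\omega$, as suggested in \cite[Remark 1.5]{CQ}.

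To prove Theorem \ref{thm inequality}, we twist $\omega_1$ and $\omega_2$ by the same unramified character. The right side does not change. For a generic character the inequality follows from Frobenius reciprocity, and the left side can only increase under specialization.

The embedding obtained in this way is not canonical. One would like to take for it the map induced by the product functor, but this is impossible in general.

\begin{proposition}\label{prop example}
Let $\omega=\one_2$ be the trivial representation of $\G_2$. The representations $X=\omega\times\nu^{1/2}\times\nu^{-1/2}$ and $Y=\omega\times\St_2$ lie in $\mathcal C_\omega$, and the map
\[ \Ext^2_{\G_4}(X,Y)\longrightarrow\Ext^2_{\G_6}(\omega\times X,\omega\times Y) \]
induced by the product functor is not injective.
\end{proposition}

\begin{remark}
The map constructed in \cite[Section 5.3]{CQ} is the one induced by the product functor. Hence that argument has a gap in degrees $\geq2$ (see Remark \ref{rmk gap}), although Theorem \ref{thm embedding} is correct as stated.
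\end{remark}

\begin{remark}
Both ingredients of our proof are familiar. The variation of $\Ext$-groups in families of representations is studied by Aizenbud and Sayag \cite{AS20}, Prasad \cite{Pr23}, and Cai and Fan \cite{CF23}, and Lemma \ref{lem semicontinuity} is a version of the semicontinuity principle found in that work. The generic splitting in Lemma \ref{lem splitting} underlies the algebraic construction of intertwining operators \cite[IV.1]{Wa03}. Our observation is that the two together give the theorem. We include proofs of both.
\end{remark}

\subsection{Homological Branching Law}

The study of $\Ext$-groups in branching problems was proposed by Prasad \cite{Pr18}, and the generic case for $(\G_n,\G_{n-1})$ was settled by Chan and Savin \cite{CS21}. For representations of Arthur type, Gan, Gross and Prasad \cite{GGP20} conjectured that $\Hom$ is non-zero exactly for relevant pairs, and Chan \cite{Ch22} proved this. Qadri \cite{Qa25} introduced the wider notion of strong $\Ext$ relevance (Definition \ref{def relevance}) and conjectured the following statement, which is the application given in \cite{CQ}.

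\begin{theorem}[{\cite[Theorem 1.3]{CQ}}]\label{thm branching}
Let $\pi\in\Rep(\G_n)$ and $\pi'\in\Rep(\G_{n-1})$ be a strong $\Ext$ relevant pair of representations of Arthur type. Then $\Ext^d_{\G_{n-1}}(\pi,\pi')\neq0$ for some $d\geq0$.
\end{theorem}

Our proof twists each matched pair of Speh factors by its own unramified character. For generic characters a single layer of the Bernstein--Zelevinsky filtration contributes. This replaces the induction on the number of factors, together with the transfer and reduction lemmas, used in \cite{CQ}. It also gives an explicit degree $d$.

\begin{remark}
For pairs that are relevant in the sense of \cite{GGP20} we obtain $d=0$, which recovers one direction of the theorem of \cite{Ch22}. In that case, Boisseau \cite{Bo25} constructs invariant forms as residues of Rankin--Selberg integrals. The comparison of extreme points of cuspidal supports in our proof is borrowed from \cite{Ch22}, and the use of the duality theorem from \cite{Qa25}.
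\end{remark}

\subsection{Organization of the Paper}

Section \ref{s prelim} fixes notation. Section \ref{s main} contains the whole proof of Theorem \ref{thm inequality}, and hence of Theorem \ref{thm embedding}. The remaining sections are not needed for it. Section \ref{s relevance} recalls derivatives and strong $\Ext$ relevance, Section \ref{s branching} proves Theorem \ref{thm branching}, and the appendix proves Proposition \ref{prop example}.

\section{Bernstein Decomposition and Families of Representations}\label{s prelim}

\subsection{Basic Notations and Conventions}

\begin{itemize}
\item $\mathcal O$ is the ring of integers of $F$, $\varpi$ is a uniformizer, and $q=|\mathcal O/\varpi\mathcal O|$.
\item Representations are smooth and complex, and $\Ext$ is taken in the category $\Rep(G)$ of all smooth representations of $G$.
\item $\times$ denotes normalized parabolic induction, and $r_{(k,m)}$ denotes the normalized Jacquet functor from $\G_{k+m}$ to $\G_k\times\G_m$.
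\item $\nu=|\det|_F$. For $z\in\C^\times$ we put $\chi_z(g)=z^{\val(\det g)}$ and $\pi[z]=\chi_z\otimes\pi$.
\end{itemize}

\subsection{Frobenius Reciprocity and the K\"unneth Formula}

Put $M=\G_k\times\G_m$. Since $r_{(k,m)}$ and parabolic induction are exact adjoint functors,
\begin{equation}\label{eq frobenius}
\Ext^i_{\G_{k+m}}(\pi,\omega\times\tau)\cong\Ext^i_M(r_{(k,m)}\pi,\omega\boxtimes\tau).
\end{equation}
For $\omega_1,\omega_2$ of finite length we have the K\"unneth formula \cite[Theorem 3.5]{Pr23}
\begin{equation}\label{eq kunneth}
\Ext^i_M(\omega_1\boxtimes\tau_1,\omega_2\boxtimes\tau_2)\cong\bigoplus_{j=0}^i\Ext^j_{\G_k}(\omega_1,\omega_2)\otimes\Ext^{i-j}_{\G_m}(\tau_1,\tau_2).
\end{equation}

\subsection{Bernstein Decomposition}

The letter $K$ always denotes a principal congruence subgroup of $\G_n$, and $\HK$ its Hecke algebra. We use the following facts from \cite[Section 3]{BD84}.

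The representations generated by their $K$-fixed vectors form a direct factor $\Rep_K$ of $\Rep(\G_n)$, made up of finitely many Bernstein blocks. Any given block lies in $\Rep_K$ once $K$ is small enough. The functor $V\mapsto V^K$ identifies $\Rep_K$ with the category of $\HK$-modules and kills the other blocks. Consequently
\begin{equation}\label{eq hecke}
\Ext^i_{\G_n}(V,W)\cong\Ext^i_{\HK}(V^K,W^K)\qquad\text{if }W\in\Rep_K.
\end{equation}
Finally, $\HK$ is a finite module over its center, which is a finitely generated $\C$-algebra.

\subsection{Induced Families}\label{ss families}

Let $A=\C[t_1^{\pm1},\dots,t_N^{\pm1}]$ be the coordinate ring of $T=(\C^\times)^N$, and let $\mathfrak m_z$ be the maximal ideal of a point $z\in T$. The \emph{fiber} at $z$ of a smooth $A[\G_n]$-module $V$ is $V_z=V/\mathfrak m_zV$.

Given representations $\pi_1,\dots,\pi_l$ of finite length and Laurent monomials $a_1,\dots,a_l$ in the variables $t_j$, we write
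\[ W=\pi_1[a_1]\times\dots\times\pi_l[a_l] \]
for the $A[\G_n]$-module induced from $(\pi_1\boxtimes\dots\boxtimes\pi_l)\otimes A$, twisted by the $A^\times$-valued character $\chi_{a_1}\boxtimes\dots\boxtimes\chi_{a_l}$. We call $W$ an \emph{induced family}. Its fibers are the representations $\pi_1[a_1(z)]\times\dots\times\pi_l[a_l(z)]$, and they all lie in one finite set of blocks. Restricting functions to $\GL_n(\mathcal O)$ gives
\begin{equation}\label{eq compact}
W\cong(\pi_1\times\dots\times\pi_l)\otimes A\qquad\text{as $A[\GL_n(\mathcal O)]$-modules.}
\end{equation}
In particular, $W^K$ is a free $A$-module of finite rank.

\section{On Extensions and Parabolic Induction}\label{s main}

\subsection{Semicontinuity}

\begin{lemma}\label{lem semicontinuity}
Let $W$ be an induced family for $\G_n$. Let $V$ be an induced family or, more generally, a smooth $A[\G_n]$-module such that each $V^K$ is free over $A$ and finitely generated over $\HK\otimes A$. Then $\dim\Ext^i_{\G_n}(V_z,W_z)$ is finite. If it is at least $b$ on a non-empty Zariski open subset of $T$, then it is at least $b$ for all $z\in T$.
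\end{lemma}

\begin{proof}
Choose $K$ with $W_z\in\Rep_K$ for all $z$. The ring $\HK\otimes A$ is noetherian, so $V^K$ has a resolution $P_\bullet$ by free $\HK\otimes A$-modules of finite rank. As $V^K$ and the $P_j$ are free over $A$, this resolution splits over $A$. It therefore reduces modulo $\mathfrak m_z$ to a free $\HK$-resolution of $V_z^K$.

Now $C^\bullet=\Hom_{\HK\otimes A}(P_\bullet,W^K)$ is a complex of free $A$-modules of finite rank. By \eqref{eq hecke}, its reduction modulo $\mathfrak m_z$ computes $\Ext^\bullet_{\G_n}(V_z,W_z)$. Writing $d^i$ for its differentials, we get
\[ \dim\Ext^i_{\G_n}(V_z,W_z)=\rank_A C^i-\rank d^i(z)-\rank d^{i-1}(z). \]
A matrix over $A$ attains its maximal rank on a non-empty Zariski open set. So the left side attains its minimum on such a set, and any two such sets meet.
\end{proof}

\subsection{Generic Splitting of the Jacquet Module}

\begin{lemma}\label{lem splitting}
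Let $\omega\in\Rep(\G_k)$ and $\tau\in\Rep(\G_m)$ have finite length. For all but finitely many $z\in\C^\times$, the representation $\omega[z]\boxtimes\tau$ is a direct summand of $r_{(k,m)}(\omega[z]\times\tau)$.
\end{lemma}

\begin{proof}
By the geometric lemma \cite[2.12]{BZ77}, $r_{(k,m)}(\omega[z]\times\tau)$ has a filtration with subquotients $X_j$, for $\max(0,k-m)\leq j\leq k$. Here $X_j$ is obtained from the finite length representation
\[ r_{(j,k-j)}(\omega[z])\boxtimes r_{(k-j,m-k+j)}(\tau) \]
by exchanging the two middle factors and inducing to $M=\G_k\times\G_m$. In particular $X_k=\omega[z]\boxtimes\tau$.

The central element $\zeta=(\varpi I_k,I_m)$ of $M$ acts on $X_j$ as $(\varpi I_j,1,\varpi I_{k-j},1)$ acts on the displayed representation. Its eigenvalues on $X_j$ thus form a set $z^jS_j$, where $S_j\subset\C^\times$ is finite and independent of $z$. For all but finitely many $z$, the set $z^kS_k$ is disjoint from every $z^jS_j$ with $j<k$. The generalized eigenspaces of $\zeta$ for the eigenvalues in $z^kS_k$ then add up to a direct summand isomorphic to $X_k$.
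\end{proof}

\subsection{Proof of Theorem \ref{thm inequality}}

By \eqref{eq frobenius} and Lemma \ref{lem splitting}, for all but finitely many $z$ the space
\[ \Ext^i_{\G_{k+m}}(\omega_1[z]\times\tau_1,\omega_2[z]\times\tau_2)\cong\Ext^i_M\big(r_{(k,m)}(\omega_1[z]\times\tau_1),\,\omega_2[z]\boxtimes\tau_2\big) \]
has as a direct summand
\[ \Ext^i_M(\omega_1[z]\boxtimes\tau_1,\omega_2[z]\boxtimes\tau_2)\cong\Ext^i_M(\omega_1\boxtimes\tau_1,\omega_2\boxtimes\tau_2). \]
By \eqref{eq kunneth}, the dimension of this summand is the right side of the desired inequality. Now apply Lemma \ref{lem semicontinuity} to $V=\omega_1[t]\times\tau_1$ and $W=\omega_2[t]\times\tau_2$, and put $z=1$. Finite-dimensionality also follows from that lemma. \qed

\section{Derivatives and Strong Ext Relevance}\label{s relevance}

\subsection{Bernstein--Zelevinsky Derivatives}

Let $\Gamma_k=\cind_{U_k}^{\G_k}\psi_k$ be the Gelfand--Graev representation of $\G_k$. We write $\pi^{(l)}$ for the $l$-th derivative of $\pi$. For $\pi$ of finite length, we write ${}^{(l)}\pi=((\pi^\vee)^{(l)})^\vee$ for the left derivative. Derivatives commute with twisting and preserve finite length. The cuspidal supports occurring in a derivative of an irreducible $\pi$ are contained in $\csupp(\pi)$. We also need the following facts.

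\begin{enumerate}
\item[(D1)] For $\pi\in\Rep(\G_n)$, the restriction $\pi|_{\G_{n-1}}$ has a functorial filtration with subquotients $\nu^{1/2}\pi^{(k+1)}\times\Gamma_k$, for $0\leq k\leq n-1$ \cite[3.5]{BZ77}.
\item[(D2)] The derivative $(\pi_1\times\dots\times\pi_N)^{(k)}$ has a functorial filtration with subquotients $\pi_1^{(l_1)}\times\dots\times\pi_N^{(l_N)}$, for $\sum l_j=k$ \cite[4.14]{BZ77}. By duality the same holds for left derivatives.
\item[(D3)] For $\sigma\in\Rep(\G_{n-1})$ of finite length and $\lambda\in\Rep(\G_{n-1-k})$, we have \cite[Section 2]{CS21}
\[ \Ext^i_{\G_{n-1}}(\lambda\times\Gamma_k,\sigma)\cong\Ext^i_{\G_{n-1-k}}(\lambda,{}^{(k)}\sigma). \]
\item[(D4)] Every Bernstein component of $\Gamma_k$ is finitely generated \cite[Theorem 4.2]{BH03}.
\end{enumerate}

\subsection{Speh Representations}

Let $\rho$ be a unitary irreducible cuspidal representation of $\G_{n(\rho)}$. Let $u=u_\rho(a,b)$ be the Speh representation with Deligne $\mathrm{SL}_2$ of dimension $a$ and Arthur $\mathrm{SL}_2$ of dimension $b$. Put
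\[ u^-=u_\rho(a,b-1),\qquad h=a\,n(\rho),\qquad e=(a+b-2)/2, \]
where $u_\rho(a,0)$ is the trivial representation of $\G_0$. The cuspidal support of $u^-$ consists of representations $\nu^x\rho$ with $|x|\leq e-\frac12$. The next statement is a case of \cite[Theorem 14]{LM14}; its left version follows from $u^\vee=u_{\rho^\vee}(a,b)$.

\begin{enumerate}
\item[(D5)] The derivatives $u^{(l)}$ and ${}^{(l)}u$ vanish for $l>h$, while $u^{(h)}=\nu^{-1/2}u^-$ and ${}^{(h)}u=\nu^{1/2}u^-$. For $l<h$, every irreducible subquotient of $u^{(l)}$ has $\nu^e\rho$ in its cuspidal support, and every irreducible subquotient of ${}^{(l)}u$ has $\nu^{-e}\rho$ in its cuspidal support.
\end{enumerate}

Representations of Arthur type are the products of Speh representations. A product of irreducible unitary representations is irreducible \cite{Be84}, and an irreducible product does not depend on the order of its factors \cite[Theorem 1.9]{Ze80}.

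\subsection{Strong Ext Relevance}

Let $D$ be the Aubert--Zelevinsky involution. It preserves cuspidal supports and commutes with twists. If $\alpha\in\Rep(\G_n)$ is irreducible and the multiset $\csupp(\alpha)$ has $d(\alpha)$ elements, then the duality theorem \cite[Theorem 2]{NP20} gives
\begin{equation}\label{eq duality}
\Ext^{d(\alpha)}_{\G_n}(\alpha,D(\alpha))\cong\Hom_{\G_n}(\alpha,\alpha)^*\neq0.
\end{equation}

Up to the order of the factors, the following is \cite[Definition 1.2]{Qa25}, also recalled in \cite[Definition 6.2]{CQ}.

\begin{definition}\label{def relevance}
Two representations $\pi,\pi'$ of Arthur type are \emph{strong $\Ext$ relevant} if $\pi=\pi_1\times\dots\times\pi_N$ and $\pi'=\pi_1'\times\dots\times\pi_N'$, where for each $j$ there is a Speh representation $u_j$ such that one of the following holds:
\begin{enumerate}
\item[(I)] $\pi_j=u_j$, and $\pi_j'$ is $u_j^-$ or $D(u_j^-)$;
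\item[(II)] $\pi_j'=u_j$, and $\pi_j$ is $u_j^-$ or $D(u_j^-)$.
\end{enumerate}
\end{definition}

\section{Proof of Theorem \ref{thm branching}}\label{s branching}

Fix factorizations as in Definition \ref{def relevance}. Put $d_j=d(u_j^-)$ if $D$ is applied in the $j$-th pair, and $d_j=0$ otherwise. We shall prove the theorem with $d=\sum d_j$, using the induced families
\[ \Pi=\pi_1[t_1]\times\dots\times\pi_N[t_N],\qquad \Pi'=\pi'_1[t_1]\times\dots\times\pi'_N[t_N]. \]

\subsection{Preliminaries}

\begin{lemma}\label{lem finite}
The module $V=\Pi|_{\G_{n-1}}$ satisfies the hypothesis of Lemma \ref{lem semicontinuity}.
\end{lemma}

\begin{proof}
Let $K\subset\G_{n-1}$. By \eqref{eq compact}, $V^K$ is free over $A$. By (D1) and (D2), $V$ has a finite $A$-linear filtration with subquotients
\[ \nu^{1/2}\big(\pi_1^{(l_1)}[t_1]\times\dots\times\pi_N^{(l_N)}[t_N]\big)\times\Gamma_k . \]
Only finitely many Bernstein components of $\Gamma_k$ contribute to the $K$-fixed vectors of such a module, because $\Rep_K$ has finitely many blocks. Discard the other components. By (D4), what remains is induced from a quotient of $\sigma\otimes A$, where $\sigma$ is a finitely generated representation of a Levi subgroup. Parabolic induction is exact and preserves finite generation \cite[3.11]{BD84}. So the $K$-fixed vectors of each subquotient are finitely generated over $\HK\otimes A$, and the same is true of $V^K$.
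\end{proof}

\subsection{Proof of Theorem \ref{thm branching}}

Let $\Sigma_j=\csupp(\nu^{1/2}\pi_j)\cup\csupp(\pi'_j)$. Take $z\in T$ such that the twisted sets $\Sigma_j[z_j]$ are pairwise disjoint. This condition excludes finitely many values of each ratio $z_j/z_{j'}$, so it defines a non-empty Zariski open set. By Lemmas \ref{lem semicontinuity} and \ref{lem finite}, it is enough to show that $\Ext^d_{\G_{n-1}}(\Pi_z,\Pi'_z)\neq0$ for these $z$.

By (D1)--(D3), the groups $\Ext^*_{\G_{n-1}}(\Pi_z,\Pi'_z)$ are assembled through long exact sequences from the groups
\[ E^*(l,l')=\Ext^*\Big(\prod_j\nu^{1/2}\pi_j^{(l_j)}[z_j],\ \prod_j{}^{(l'_j)}\pi'_j[z_j]\Big),\qquad\sum_j l_j=1+\sum_j l'_j, \]
where $\prod$ stands for the product $\times$. Suppose that $E^*(l,l')\neq0$. Then the two arguments have irreducible subquotients with a common cuspidal support. Since the $\Sigma_j[z_j]$ are disjoint, the same holds for
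\[ \alpha_j=\nu^{1/2}\pi_j^{(l_j)}\qquad\text{and}\qquad\beta_j={}^{(l'_j)}\pi'_j \]
for each $j$. In particular $\alpha_j$ and $\beta_j$ are non-zero representations of the same group. Let $\rho,h,e$ be the data attached to $u_j$. We apply (D5).

\textbf{Case (I):} If $l_j<h$, every cuspidal support occurring in $\alpha_j$ contains $\nu^{e+1/2}\rho$, which is not in $\csupp(\pi'_j)$. So $l_j=h$ and $\alpha_j=u_j^-$. Comparing the groups gives $l'_j=0$ and $\beta_j=\pi_j'$.

\textbf{Case (II):} If $l'_j<h$, every cuspidal support occurring in $\beta_j$ contains $\nu^{-e}\rho$, which is not in $\csupp(\nu^{1/2}\pi_j)$. So $l'_j=h$ and $\beta_j=\nu^{1/2}u_j^-$. Comparing the groups gives $l_j=0$ and $\alpha_j=\nu^{1/2}\pi_j$.

Thus only one pair $(l,l')$ can contribute. For this pair $\alpha_j$ and $\beta_j$ are representations of the same group for every $j$. Summing over $j$ gives $n-\sum l_j=n-1-\sum l'_j$, so the pair does occur. Hence
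\[ \Ext^d_{\G_{n-1}}(\Pi_z,\Pi'_z)\cong\Ext^d\Big(\prod_j\alpha_j[z_j],\ \prod_j\beta_j[z_j]\Big). \]
In both cases $\beta_j=D(\alpha_j)$ if $D$ is applied in the $j$-th pair, and $\beta_j=\alpha_j$ otherwise. By \eqref{eq duality}, $\Ext^{d_j}(\alpha_j[z_j],\beta_j[z_j])\neq0$ for all $j$. Repeated application of Theorem \ref{thm inequality} shows that the displayed group is non-zero. \qed

\section{Appendix: The Map Induced by the Product Functor}

We prove Proposition \ref{prop example}. Let $\omega=\one_2$ and $I=\nu^{1/2}\times\nu^{-1/2}$, and let $p_0:I\to\omega$ be the surjection with kernel $\St_2$. Put $L=\omega\times\omega$ and $p=1\times p_0$. We get an exact sequence
\[ 0\longrightarrow Y\longrightarrow X\stackrel{p}{\longrightarrow}L\longrightarrow0 . \]
The cuspidal supports here involve only $\nu^{\pm1/2}$, so all terms lie in $\mathcal C_\omega$. The representations $Y$, $L$ and $\omega\times L$ are irreducible by \cite{Be84}. We shall find a self-extension of $L$ that does not lift to $X$, but does lift after taking the product with $\omega$.

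\subsection{Jacquet Modules and the Center}

Let $r_B$ be the Jacquet functor for the Borel subgroup, and record a character $\nu^{\pm1/2}\boxtimes\dots\boxtimes\nu^{\pm1/2}$ by its signs. Then $r_B(\omega)=(-+)$ and $r_B(\St_2)=(+-)$, and the composition factors of $r_B$ of a product are obtained by shuffling.

Since $X\subset\nu^{-1/2}\times\nu^{1/2}\times\nu^{1/2}\times\nu^{-1/2}$, the character $(-++-)$ occurs in $r_B$ of every non-zero subrepresentation of $X$. All characters in $r_B(L)$ end in $+$, so $L$ does not embed in $X$. The kernel of a non-zero map $X\to Y$ would be isomorphic to $L$. Hence
\begin{equation}\label{eq hom}
\Hom_{\G_4}(X,Y)=0.
\end{equation}

The center of the Iwahori block of $\G_4$ is $\C[y_1^{\pm1},\dots,y_4^{\pm1}]^{S_4}$ \cite{BD84}. It acts on $\chi_{z_1}\times\dots\times\chi_{z_4}$ by evaluation at $(z_1,\dots,z_4)$. On $r_B$ it acts through the diagonal torus, with $y_j$ acting as $\varpi$ in the $j$-th entry. Consider the element
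\[ c=\sum_{j=1}^4(y_j-q^{1/2})^2(y_j-q^{-1/2})^2 . \]
It annihilates $X$, and hence also $Y$ and $L$.

\begin{lemma}\label{lem Y}
The element $c$ annihilates every extension $\widetilde Y$ of $Y$ by itself.
\end{lemma}

\begin{proof}
It acts on $\widetilde Y$ as a composition $\widetilde Y\twoheadrightarrow Y\xrightarrow{\mu}Y\hookrightarrow\widetilde Y$ with $\mu\in\C$. Let $J$ be the exact functor taking the generalized $(-+-+)$-eigenspace of $r_B$, and let $\mathfrak n\subset\C[y_1^{\pm1},\dots,y_4^{\pm1}]$ be the corresponding maximal ideal. Exactly one of the six shuffles of $(-+)$ and $(+-)$ equals $(-+-+)$, so $\dim J(Y)=1$. Thus $\mathfrak n^2$ kills $J(\widetilde Y)$. As $c\in\mathfrak n^2$, we get $\mu=0$.
\end{proof}

\begin{lemma}\label{lem L}
There is an extension $\widetilde L$ of $L$ by itself such that $c\widetilde L\neq0$ and $[\omega\times\widetilde L]=[\widetilde L\times\omega]$ in $\Ext^1_{\G_6}(\omega\times\omega\times\omega,\omega\times\omega\times\omega)$.
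\end{lemma}

\begin{proof}
Let $A=\C[t^{\pm1}]$, and write $R=A/(t-1)^3=\C[s]/(s^3)$ with $t=\exp(s)$. Let $V$ be one of the families $\omega[t]\times\omega[t^{-1}]$ and $\omega\times\omega[t]\times\omega[t^{-1}]$, and let $W$ be obtained from $V$ by permuting the factors. We claim that $V\otimes_AR\cong W\otimes_AR$. This is the usual renormalization of an intertwining operator (compare \cite[Section 2]{LM18}).

For $|z|=1$ the fibers $V_z$ and $W_z$ are irreducible and isomorphic. So, in the proof of Lemma \ref{lem semicontinuity}, $d^0(z)$ has a non-zero kernel for infinitely many $z$. It follows that $\ker d^0$, which is the space of $A$-linear equivariant maps $V\to W$, is non-zero. Dividing a non-zero map by a power of $t-1$, we get one that is non-zero on the fibers at $1$. It is an isomorphism on those fibers, and hence over $R$. This proves the claim.

Put $U=(\omega[t]\times\omega[t^{-1}])\otimes_AR$, so that $s^jU/s^{j+1}U\cong L$ for $j=0,1,2$. Exchanging the two factors replaces $s$ by $-s$. By the claim and Schur's lemma, the class of
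\[ 0\to L\xrightarrow{s}U/s^2U\to L\to0 \]
is equal to its own negative, so the sequence splits. Let $\widetilde L\subset U$ be the preimage of a $\G_4$-stable complement to $sU/s^2U$ in $U/s^2U$. It is an extension of $L$ by $s^2U\cong L$. On $U$ the element $c$ acts by its value at $(q^{1/2}t,q^{-1/2}t,q^{1/2}t^{-1},q^{-1/2}t^{-1})$, which is
\[ 2(q+q^{-1})(q^{1/2}-q^{-1/2})^2s^2\in R. \]
Therefore $c\widetilde L=s^2U\neq0$.

Finally, put $U'=U\times\omega$. The claim gives an $R$-linear isomorphism $\Theta:\omega\times U\to U'$, which we may normalize to be the identity modulo $s$. Both $\Theta(\omega\times\widetilde L)$ and $\widetilde L\times\omega$ are preimages of complements to $sU'/s^2U'$ in $U'/s^2U'$. Two complements differ by an element of $\Hom_{\G_6}(U'/sU',sU'/s^2U')=\C s$. So for some $a\in\C$ the map $(1+as)\Theta$ carries $\omega\times\widetilde L$ onto $\widetilde L\times\omega$. It induces the identity on both ends of these extensions.
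\end{proof}

\subsection{Proof of Proposition \ref{prop example}}

Consider the exact sequence
\[ \Ext^1_{\G_4}(X,X)\xrightarrow{p_*}\Ext^1_{\G_4}(X,L)\xrightarrow{\partial}\Ext^2_{\G_4}(X,Y), \]
and put $\xi=\partial(p^*[\widetilde L])$.

\textbf{The class $\xi$ is non-zero.} Suppose otherwise. Then $p^*[\widetilde L]=p_*[\widetilde X]$ for some self-extension $\widetilde X$ of $X$. So there is a morphism of extensions $\widetilde X\to\widetilde L$ which equals $p$ on both ends. Its kernel $\widetilde Y$ is a self-extension of $Y$.

The action of $c$ on $\widetilde X$ factors as $\widetilde X\twoheadrightarrow X\xrightarrow{f}X\hookrightarrow\widetilde X$. Its action on $\widetilde L$ factors in the same way through a scalar $\lambda\neq0$, and $pf=\lambda p$. Then $f-\lambda$ maps $X$ into $Y$, so $f=\lambda$ by \eqref{eq hom}. Hence $c\widetilde Y\neq0$, which contradicts Lemma \ref{lem Y}.

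\textbf{The class $\omega\times\xi$ is zero.} Identify $\omega\times X$ with $L\times I$, and put
\[ p'=1_\omega\times p=1_L\times p_0 : L\times I\to L\times\omega. \]
The map $1\times p_0:\widetilde L\times I\to\widetilde L\times\omega$ is a morphism of extensions which equals $p'$ on both ends. By Lemma \ref{lem L},
\[ p'^*[\omega\times\widetilde L]=p'^*[\widetilde L\times\omega]=p'_*[\widetilde L\times I]. \]
The product functor is exact, so $\omega\times\xi$ is the image of this class under the connecting map. The connecting map vanishes on the image of $p'_*$. \qed

\begin{remark}\label{rmk gap}
In \cite[Section 5.3]{CQ} one takes projective resolutions $P_\bullet\to\tau_1$ and $Q_\bullet\to\omega$, and supposes that the cocycle on $Q_\bullet\times P_\bullet$ induced by $f:P_i\to\tau_2$ is the coboundary of some $\tilde g$. To apply full faithfulness, the component of $\tilde g$ on $Q_0\times P_{i-1}$ has to factor through $\omega\times P_{i-1}$. This is automatic for $i=1$. For $i\geq2$ the coboundary equation on $Q_1\times P_{i-1}$ also involves the component of $\tilde g$ on $Q_1\times P_{i-2}$, and it no longer forces such a factorization.
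\end{remark}

\end{document}
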